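\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{Quantum transition line and weak ferromagnetism in the
large-spin Heisenberg model for $Ba_2Cu_3O_4Cl_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the frustrated Heisenberg model for $Ba_2Cu_3O_4Cl_2$ on the
infinite lattice at large spin $S$. For small $J_{BB}/J_{AA}$ we prove
that the collinear N\'eel state gives way directly to the canted state at
$J_{AB}=2\sqrt{J_{AA}J_{BB}}\,[1+\kappa/S+o(1/S)]$, with an explicit
$\kappa\approx0.3$. For small $J_{AB}/J_{AA}$, and $SJ_{BB}/J_{AA}$ below
an explicit threshold, we prove that quantum fluctuations make the canted
state planar and weakly ferromagnetic.
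\end{abstract}
\maketitle

Keywords: antiferromagnetism, frustration, order from disorder,
large-spin limit

\section{Introduction}
The $Cu_3O_4$ planes of $Ba_2Cu_3O_4Cl_2$ and $Sr_2Cu_3O_4Cl_2$ contain a
strongly coupled square lattice of $Cu(A)$ spins and a weakly coupled one
of $Cu(B)$ spins. The two order at very different temperatures, and there
is a small ferromagnetic moment, usually attributed to anisotropic
exchange \cite{exp}. Neither N\'eel state exerts an isotropic mean field
on the other, so quantum fluctuations decide their relative orientation
\cite{shender,kim}.

Richter et al.\ \cite{richter} studied an isotropic model with couplings
$J_{AA}$, $J_{BB}$ and $J_{AB}$. Its classical N\'eel phase ends at
$J_{AB}=2\sqrt{J_{AA}J_{BB}}$ in a non-planar state without a moment. For
24 spins $1/2$ they found the prefactor $2.7$ in place of $2$. They also
suggested that fluctuations might favour a planar, weakly ferromagnetic
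canted state. Schmalfu\ss\ et al.\ \cite{schmalfuss} described five
classical phases, extended the 24-site data, and applied linear spin-wave
theory to the N\'eel phase. To our knowledge, the shift of the line and
the planar state have been supported only by these small clusters.

Here we prove both effects on the infinite lattice for large $S$, and we
determine their size. Comparing spin-wave energies is a familiar way to
estimate such a shift \cite{yu}, but two more things are needed. First,
the classical ground states that compete form continuous and partly
non-periodic families, all of which must be compared. Second, the harmonic
approximation must be justified. Deleporte \cite{deleporte} did this for a
fixed number of spins, and Biskup, Chayes and Starr \cite{bcs} treated
reflection-positive large-spin models at positive temperature. We give an
argument for ground states in which the thermodynamic limit comes first.

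\section{The Model}
The Hamiltonian is
\be
H=J_{AA}\sum_{AA}{\bf S}_i\cdot{\bf S}_l
 +J_{BB}\sum_{BB}{\bf S}_i\cdot{\bf S}_l
 +J_{AB}\sum_{AB}{\bf S}_i\cdot{\bf S}_l ,
\ee
with nearest-neighbour bonds of the three types and spin $S$ on every
site. We write $(a,b,j)$ for $(J_{AA},J_{BB},J_{AB})$, put $\tau=j/2a$,
and assume $0\le b<2a$ and $0<j<2\sqrt2\,a$. The $B$ spins occupy the
integer points $(X,Y)$. Each $A$ spin lies midway between two neighbours
${\bf B}$ and ${\bf B}'$. We set $\sigma=1$ for $A$ sites on horizontal
bonds and $\sigma=-1$ on vertical bonds.

Label the corners of a unit square (plaquette) by $\xi,\eta=\pm1$. Expand
its corner spins and its horizontal and vertical edge spins in vectors
$\alpha_\mu,\beta_\mu$:
\begin{gather*}
{\bf B}=\beta_0+\xi\beta_1+\eta\beta_2+\xi\eta\beta_3,\\
{\bf A}_h=\alpha_0+\alpha_3+\sqrt2\,\eta\alpha_2,\qquad
{\bf A}_v=\alpha_0-\alpha_3+\sqrt2\,\xi\alpha_1 .
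\end{gather*}
Then $\sum\alpha_\mu^2=\sum\beta_\mu^2=S(S+1)$, and $H$ is the sum over
plaquettes of
\[
h=4a(\alpha_0^2-\alpha_3^2)+2b(\beta_0^2-\beta_3^2)
 +4j\,\alpha_0\cdot\beta_0
 +2\sqrt2\,j(\alpha_1\cdot\beta_1+\alpha_2\cdot\beta_2).
\]
We complete squares with one multiplier per subsystem, as in the
Lyons--Kaplan method \cite{lk}. With $w=\max(2b,2a\tau^2)$ this gives
$h=q-(4a+w)S(S+1)$, where
\begin{align}
q={}&8a\Big(\alpha_0+\frac\tau2\beta_0\Big)^2
 +4a\sum_{\mu=1,2}\Big(\alpha_\mu+\frac{\tau}{\sqrt2}\beta_\mu\Big)^2
 +2b\beta_0^2\nonumber\\
 &+(w-2a\tau^2)(\beta_0^2+\beta_1^2+\beta_2^2)+(w-2b)\beta_3^2\ \ge0 .
\label{q}
\end{align}
For classical unit spins, $S(S+1)$ is replaced by $1$.

Define the matrix $M\ge0$ by
$\sum q=\frac12\sum M_{il}\,{\bf S}_i\cdot{\bf S}_l$. For a configuration
$s$ of vectors, let $\Lambda(s)$ act on a complex three-vector at site $l$
as ${\rm i}\,{\bf s}_l\times$. Put
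\be
K(s)=M^{1/2}\Lambda(s)M^{1/2},\qquad Z(s)=\tfrac14\tr|K(s)| ,
\ee
where $\tr$ is the trace per unit cell. If $s$ is random with a
translation-invariant law $\omega$, then $\tr$ includes the expectation
$\E$, and we write $Z(\omega)$. When $q(s)=0$, the linearized equation of
motion shows that the nonzero eigenvalues of $K$ are plus and minus the
spin-wave frequencies divided by $S$. Thus $SZ$ is the zero-point energy
per cell (compare the trace formula of \cite{henley}). The function $Z(s)$
is convex in $s$, and invariant under translations and under $O(3)$.

For each $S$ take any translation-invariant state of the infinite lattice
with the least energy per cell, $e_S$. Along a subsequence $S\to\infty$
all correlation functions of the ${\bf S}_i/S$ converge. Since the
commutators vanish, the limits are the moments of a translation-invariant
probability law on configurations of unit vectors. We call any such law a
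{\it limit state}.

\section{Results}

{\it - Classical model:}
In each case below $q=0$ can be attained, so the ground states are exactly
the configurations with $q=0$ on all plaquettes.

For $j^2<4ab$ only $\alpha_3$ and $\beta_3$ survive. This gives two N\'eel
states at an arbitrary relative angle.

For $j^2=4ab$ we get $\alpha_0=\beta_0=0$ and
${\bf A}=\sigma\alpha_3-\frac\tau2({\bf B}+{\bf B}')$, so all plaquettes
have the same $\alpha_3$. The $B$ spins have unit length only if
$\beta_1,\beta_2,\beta_3$ are mutually orthogonal. The $A$ spins have unit
length only if $\alpha_3\perp\beta_1,\beta_2$,
$\beta_1^2=\beta_2^2=:r^2/2$ and $\alpha_3^2=1-\tau^2r^2/2>0$. If $r=0$ we
have the N\'eel states again. If $r>0$ then $\beta_3\parallel\alpha_3$,
and one plaquette determines all the others. Up to symmetry the state is
\be
s_r:\quad
\begin{aligned}
{\bf B}&=\frac r{\sqrt2}\big[(-1)^X{\bf e}_1+(-1)^Y{\bf e}_2\big]
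 +m(-1)^{X+Y}{\bf e}_3,\\
{\bf A}&=n\sigma{\bf e}_3-\frac\tau2({\bf B}+{\bf B}'),
\end{aligned}
\label{sr}
\ee
with $m^2=1-r^2$ and $n^2=1-\tau^2r^2/2$. These states join the collinear
N\'eel state $s_0$ to the non-planar state $s_1$ at no cost in energy.

For $j^2>4ab>0$ we have $\beta_3=0$ in addition. Only $s_1$ remains, in
agreement with \cite{richter,schmalfuss}, and it has no moment.

For $b=0$ the vector $\beta_0$ need not vanish. At every corner $q=0$
gives
\be
{\bf A}_h+{\bf A}_v=-\tau{\bf B}.
\label{rows}
\ee
Hence ${\bf A}_h$ depends only on $Y$, and ${\bf A}_v$ only on $X$. Let
$c=\beta_1^2-\beta_2^2$, which is half the difference between the vertical
and horizontal $B$--$B$ bond correlations of a plaquette. Equating the
mean squared lengths of ${\bf A}_h$ and ${\bf A}_v$ gives
\be
\beta_0\cdot\alpha_3=-\tau c/2 .
\label{tilt}
\ee
These ground states include $s_1$, which has $c=0$, and the planar state
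\be
s_{\rm pl}:\quad
{\bf B}=\sqrt{1-\tau^2/4}\,(-1)^X{\bf e}_1-\frac\tau2{\bf e}_3,\qquad
{\bf A}_h={\bf e}_3,\qquad {\bf A}_v=-{\bf e}_3-\tau{\bf B}.
\ee
The latter has $c=1-\tau^2/4$ and a moment $|1-\tau|\tau/2$ per cell.

\medskip
{\it - Quantum model:}
Let $\langle\cdot\rangle$ be the average over ${\bf k}\in[-\pi,\pi]^2$,
and put $x=\cos^2(k_x/2)$, $y=\cos^2(k_y/2)$. We need the square-lattice
constants $I_\pm=\langle(1-xy)^{\pm1/2}\rangle$, whose values are
$I_+=0.842$ and $I_-=1.393$ \cite{anderson52}, and their difference
$I=I_--I_+$. For $G=x+y$ or $G=1$ define
\be
F(x,y)=G-\frac{x+y-2xy}{1-xy},\qquad F_1=F(1-x,y),\qquad F_2=F(x,1-y).
\ee

{\bf Theorem 1} (transition line). {\it Let $J_{AA}=a$ and $J_{BB}=b>0$.

(i) For fixed $0<J_{AB}<2\sqrt{ab}$, every limit state consists of
collinear N\'eel states.

(ii) For $J_{AB}=2\sqrt{ab}\,(1+t/S)$ with fixed real $t$,
\[
e_S=-(4a+2b)S(S+1)+S\min_{0\le r\le1}\big[Z(s_r)-4btr^2\big]+o(S).
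\]

(iii) Let $\kappa=[Z(s_1)-Z(s_0)]/4b$. If $b/a$ is below some positive
constant, every limit state in (ii) is, up to symmetry, $s_0$ for
$t<\kappa$ and $s_1$ for $t>\kappa$. As $b/a\to0$,
\be
\kappa\to\kappa_0=\frac I4+\frac12\big\langle\sqrt U-\sqrt V\big\rangle,
\qquad 0.29<\kappa_0<0.34,
\ee
where $U=G(F_1+F_2)/2$ and $V=F_1F_2$ with $G=x+y$.}

Thus the N\'eel state outlives its classical instability. The $B$--$B$
bond correlation changes from $-S^2$ to $0$, to leading order, within a
window of width $o(1/S)$. None of the intermediate states $s_r$ is
selected.

{\bf Theorem 2} (canted phase). {\it Let $J_{AA}=a$, $J_{AB}=2a\tau$ and
$J_{BB}=\lambda a/S$ with fixed $\lambda>0$. With $G=1$ put
\be
\lambda_c=4\Big\langle\sqrt{(F_1+F_2)/2}\Big\rangle-\frac{8\ln2}\pi,
\qquad \frac18<\lambda_c<\frac13 .
\ee
For each $\tau$ take any limit state, and let ${\bf m}_F$ be its spatially
averaged moment per cell. As $\tau\to0$, both $c^2$ and
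$2|{\bf m}_F|/\tau$ converge in mean, to $1$ if $\lambda<\lambda_c$ and to
$0$ if $\lambda>\lambda_c$.}

Below the threshold the state is therefore asymptotically planar, with a
moment $SJ_{AB}/4J_{AA}$ per cell. The classical ground state for the same
couplings is non-planar and has no moment.

Both theorems concern $S\to\infty$. They do not establish long-range order
or a singularity at a fixed $S$, and we have not computed the admissible
range of $b/a$ in (iii). Setting $S=1/2$ is an uncontrolled
extrapolation. It gives a prefactor $2(1+2\kappa_0)$ between $3.1$ and
$3.4$. The 24-site values are $2.7$ for $b<0.07a$ \cite{richter} and $3.2$
for $b=0.1a$ \cite{schmalfuss}. We turn to the proofs.

\medskip
{\it - Large-spin limit:}

{\bf Proposition.} {\it Take the couplings $(a,b+b'/S,j+j'/S)$. Let $q$,
$w$ and $Z$ refer to $(a,b,j)$, and let $h'$ be the plaquette energy for
$(0,b',j')$. Put $\tilde e_S=[e_S+(4a+w)S(S+1)]/S$. Every limit state
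$\omega$ consists of classical ground states for $(a,b,j)$. Along its
subsequence,
\be
Z(\omega)+\E h'\le\liminf\tilde e_S\le\limsup\tilde e_S\le Z(s)+h'(s)
\label{sel}
\ee
for every periodic classical ground state $s$, with $h'(s)$ averaged over
plaquettes.}

{\it Upper bound.} Since $q\ge0$ and $q(s)=0$, we have
$q({\bf S})=q({\bf S}-Ss)$. On states with boundedly many
Holstein--Primakoff bosons, ${\bf S}_i-S{\bf s}_i=\sqrt S\,\delta_i+O(1)$.
Here $\delta_i=u_i{\bf f}_i+v_i\,{\bf s}_i\times{\bf f}_i$, with a unit
vector ${\bf f}_i\perp{\bf s}_i$ and $[u_i,v_i]={\rm i}$. Hence
$q({\bf S})=Sq(\delta)+O(\sqrt S)$.

Take the ground state of $\frac12\delta\cdot(M+\epsilon)\delta$ on an
$\ell\times\ell$ torus commensurate with $s$. Its energy per cell tends to
$Z(s)+O(\sqrt\epsilon)$ as $\ell\to\infty$, because
$\|(M+\epsilon)^{1/2}-M^{1/2}\|\le\sqrt\epsilon$. By periodicity, the
expectation of each $\delta_i^2$ is $O(1/\epsilon)$. Tile the plane with
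independent copies of this state. The seams change the mean of $q(\delta)$
by $O(1/\epsilon\ell)$. Truncate the boson number in each tile and average
over translations to get a trial state. Now let $S\to\infty$, remove the
truncation, let $\ell\to\infty$, and let $\epsilon\to0$. This proves the
last inequality of (\ref{sel}). In particular the ground-state expectation
of $q$ is $O(S)$, so $\E q=0$.

{\it Lower bound.} As in \cite{anderson51}, $\ell^2e_S$ is the energy of
an open block of $\ell\times\ell$ plaquettes. Let $M_\ell\ge0$ and
$K_\ell$ be the matrices formed from these plaquettes only. We localize
the spins by measuring a small part of each, a device known from quantum
de Finetti theorems \cite{ckmr}.

Realize spin $S$ as the top multiplet of
${\bf S}_i={\bf L}_i+{\bf S}'_i$, with $L=\lfloor\sqrt S\rfloor$ and
$S'=S-L$. The projection of ${\bf S}'_i$ onto this multiplet is
$(S'/S){\bf S}_i$. So for $i\ne l$ the operators
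${\bf S}_i\cdot{\bf S}_l/S^2$ and ${\bf S}'_i\cdot{\bf S}'_l/S'^2$ have
exactly the same expectation.

Measure every ${\bf L}_i$ of the block in spin coherent states, with
outcomes ${\bf n}_i$. Let $\langle\cdot\rangle_n$ be the conditional state
of the ${\bf S}'_i$, let $\E_n$ average over outcomes, and put
$\bar{\bf s}_i=\langle{\bf S}'_i\rangle_n/S'$. We have
\[
(2L+1)\int\frac{d{\bf n}}{4\pi}\,{\bf n}\,
 |{\bf n}\rangle\langle{\bf n}|=\frac{\bf L}{L+1},
\]
and ${\bf L}\cdot{\bf S}'=LS'$ on the top multiplet. Therefore
$\E_n\,{\bf n}_i\cdot\bar{\bf s}_i=L/(L+1)\to1$. The conditional variance
$1+1/S'-\bar{\bf s}_i^2$ of ${\bf S}'_i/S'$ thus vanishes in mean, and
conditional correlations factorize in the limit. Also
$\|{\bf S}'_i/S'-{\bf S}_i/S\|\to0$. So the law of $\bar s$ converges to
$\omega$ on the block.

Next we use the uncertainty relation in Robertson's matrix form
\cite{robertson}. Let $C_p$ be the components of $M_\ell^{1/2}{\bf S}'$,
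and let $\Gamma_{pp'}=\langle C_pC_{p'}\rangle_n$. The matrices $\Gamma$
and $\Gamma^T$ are positive semidefinite, and the spin commutators give
$\Gamma^T-\Gamma=S'K_\ell(\bar s)$. The triangle inequality for the trace
norm yields
\[
\Big\langle\sum q({\bf S}')\Big\rangle_n=\tfrac12\Tr\Gamma
 \ge\tfrac14S'\Tr|K_\ell(\bar s)| .
\]
Average over outcomes and use $h=q-(4a+w)S'(S'+1)$ for spin $S'$. This
gives
\[
e_S\ge-(4a+w)\Big(S^2+\frac{S^2}{S'}\Big)
 +\frac{S^2}{S'}\,\frac{\E_n\Tr|K_\ell(\bar s)|}{4\ell^2}+S\,\E h'+o(S).
\]
Since $S^2/S'=S+o(S)$, we obtain
$\liminf\tilde e_S\ge\E\Tr|K_\ell(s)|/4\ell^2+\E h'$. Each moment
$\Tr K_\ell^N=\Tr(\Lambda M_\ell)^N$ is a sum of local terms, so
$\ell^{-2}\E\Tr K_\ell^N\to\tr K^N$ as $\ell\to\infty$. The norms are
uniformly bounded. Approximating $|\cdot|$ by polynomials completes the
proof. $\square$

\medskip
{\it - Zero-point energy at weak coupling:}
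Let $\gamma_x=\cos(k_x/2)$ and $\gamma_y=\cos(k_y/2)$. In the basis
$(B,A_h,A_v)$,
\be
M({\bf k})=4aD\hat MD,\qquad D={\rm diag}(\tau,1,1),\qquad
\hat M=\begin{pmatrix}G&\gamma_x&\gamma_y\\
\gamma_x&1&\gamma_x\gamma_y\\ \gamma_y&\gamma_x\gamma_y&1\end{pmatrix},
\ee
with $G=x+y$ for $j^2=4ab$ and $G=1$ for $b=0$. The Schur complement of
the $A$ block is $F$, and $\hat M>0$ for almost all ${\bf k}$.

Consider configurations, not necessarily of unit length, with
\[
{\bf A}=(1-\tau^2\nu)\sigma{\bf e}_3+\tau{\bf p},\qquad
{\bf p}\perp{\bf e}_3 .
\]
The fields $\nu,{\bf p},{\bf B}$ may depend on $\tau$ but are uniformly
bounded. Call the fields {\it regular} if they have period 2 and, for some
orthonormal ${\bf e}_1,{\bf e}_2\perp{\bf e}_3$,
\[
{\bf B}=r_1(-1)^X{\bf e}_1+r_2(-1)^Y{\bf e}_2+m(-1)^{X+Y}{\bf e}_3,
\qquad {\bf p}=-({\bf B}+{\bf B}')/2 .
\]
For regular fields, with $\bar\nu$ the mean of $\nu$, put
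\be
g=(r_1^2+r_2^2)I_--4\bar\nu I_+
 +2\Big\langle\sqrt{G(r_1^2F_1+r_2^2F_2)+m^2F_1F_2}\Big\rangle .
\label{g}
\ee
Unit $A$ spins have $\nu={\bf p}^2/2$ in the limit $\tau\to0$. The first
two terms then add up to $(r_1^2+r_2^2)I$.

{\bf Lemma.} {\it The quantity $g_\tau=(Z-4aI_+)/a\tau^2$ is bounded below
as $\tau\to0$.

(i) If the fields have period 2 and converge to regular fields, then
$g_\tau\to g$.

(ii) If the fields have translation-invariant laws and converge in law to
random regular fields, then $\liminf g_\tau\ge\E g$.}

{\it Proof.} Moving $D$ onto $\Lambda$ gives $Z=a\tr|\hat K|$ with
$\hat K=K_0+\tau K_1+\tau^2K_2$. The three terms are
$\hat M^{1/2}\Lambda\hat M^{1/2}$ for the fields $\sigma{\bf e}_3$,
${\bf p}$ and $(-\nu\sigma{\bf e}_3,{\bf B})$, respectively. The nonzero
eigenvalues of $K_0$ are $\pm\sqrt{1-xy}$, each twice, so
$\tr|K_0|=4I_+$.

Let $\Theta={\rm sgn}\,K_0$, and let $P$ project onto the kernel of $K_0$.
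A rotation by $\pi$ about ${\bf e}_3$ shows that $\tr\Theta K_1=0$. The
lower bound on $g_\tau$ now follows from $\tr|\hat K|\ge\tr\Theta\hat K$.
Moreover $PK_1P=0$, because $\hat M^{1/2}$ maps the kernel to vectors
whose $A$ components are parallel to ${\bf e}_3$.

(i) Work at fixed ${\bf k}$ in the folded zone. In an eigenbasis of $K_0$
with eigenvalues $E_p$, set $W_{pp'}=(K_1)_{pp'}/(E_p-E_{p'})$ if
${\rm sgn}\,E_p\ne{\rm sgn}\,E_{p'}$, and $W_{pp'}=0$ otherwise. To first
order, $e^{\tau W}\hat Ke^{-\tau W}$ does not mix the positive, negative
and null spaces of $K_0$. Its second-order term is
\[
T=K_2+[W,K_1]+\tfrac12[W,[W,K_0]] .
\]
Thus $\tau^{-2}(\Tr|\hat K|-\Tr|K_0|)\to\Tr\Theta T+\Tr|PTP|$.

This quotient is $O(1/\Delta)$, where $\Delta({\bf k})$ is the least
nonzero $|E_p|$. For $\tau$ below a small multiple of $\Delta$ this is the
second-order remainder estimate. For larger $\tau$ it follows from
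$\|\hat K-K_0\|=O(\tau)$. Since $1/\Delta\sim1/|{\bf k}|$ is integrable,
\be
g_\tau\to\tr\Theta T+\tr|PTP| .
\label{T}
\ee

To evaluate (\ref{T}), first omit ${\bf B}$ from $K_2$. The rank of
$\hat K$ is then independent of small $\tau$, so $PTP=0$. The field $\nu$
enters $\tr\Theta T$ linearly. It contributes $-4\bar\nu I_+$, by
homogeneity and the symmetry between the two $A$ sublattices. So it is
enough to treat unit $A$ spins with ${\bf e}_3$ components
$n_h=(1-\tau^2r_2^2)^{1/2}$ and $-n_v=-(1-\tau^2r_1^2)^{1/2}$. Choosing
${\bf f}_h={\bf e}_1$ and ${\bf f}_v={\bf e}_2$ gives
\[
\delta_h\cdot\delta_v=n_vu_hv_v+n_hv_hu_v
 -\tau^2r_1r_2(-1)^{X+Y}v_hv_v .
\]
The last term transfers momentum $(\pi,\pi)$ and does not change the sum
of the frequencies at order $\tau^2$. Without it the squared frequencies
are $(4a)^2(1\pm\gamma_x\gamma_yn_h)(1\mp\gamma_x\gamma_yn_v)$. Expanding
them contributes
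$(r_1^2+r_2^2)\langle xy/\sqrt{1-xy}\rangle=(r_1^2+r_2^2)I$. This accounts
for the first two terms of (\ref{g}).

Now restore ${\bf B}$. It has zero mean, so it does not contribute to
$\tr\Theta T$. The nonzero eigenvalues of $PTP$ become those of
$\Lambda({\bf B})\hat M^{1/2}P\hat M^{1/2}$. Let $\Pi$ remove the
components of the $A$ sites transverse to ${\bf e}_3$. Then
$\hat M^{1/2}P\hat M^{1/2}=\Pi(\Pi\hat M^{-1}\Pi)^{-1}\Pi$, whose $B$
block is ${\rm diag}(F,F,G)$ in spin space. The operator
$\Lambda({\bf B})$ couples component 3 at ${\bf k}$, component 2 at
${\bf k}+(\pi,0)$ and component 1 at ${\bf k}+(0,\pi)$ only to each other.
Their weights are $G$, $F_1$ and $F_2$. The resulting antisymmetric
$3\times3$ problem has the eigenvalues $0$ and plus or minus the square
root in (\ref{g}). This proves (i).

(ii) Define $W_\epsilon$ like $W$, but omit the spectrum of $K_0$ in
$0<|E|\le\epsilon$. This makes sense for arbitrary bounded fields. Indeed,
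the block of $W_\epsilon$ between a higher and a lower spectral subspace,
with projections $Q$ and $Q'$, is the norm-convergent integral
$\int_0^\infty Qe^{-zK_0}K_1e^{zK_0}Q'\,dz$. Let $T_\epsilon$ be the
corresponding $T$, and let
$K'=e^{\tau W_\epsilon}\hat Ke^{-\tau W_\epsilon}$. Since
$\Theta+{\rm sgn}(PK'P)$ is a contraction,
$\tr|\hat K|\ge\tr\Theta K'+\tr|PK'P|$. The first-order terms vanish as
before, so
\[
g_\tau\ge\tr\Theta T_\epsilon+\tr|PT_\epsilon P|-C_\epsilon\tau .
\]
The two traces are continuous under convergence in law. To see this,
approximate $|\cdot|$ by polynomials. Then approximate each
translation-invariant factor by finite-range ones, boundedly and almost
everywhere in ${\bf k}$. The errors are uniform in the law, and what
remains are local moments of the fields.

For the regular limit fields, $T_\epsilon=T$ wherever $\Delta>\epsilon$,
and $\|T_\epsilon({\bf k})\|=O(1/\Delta)$. Letting $\epsilon\to0$ gives
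the expectation of (\ref{T}), which is $\E g$. $\square$

\medskip
{\it - Transition line:}
We prove Theorem 1. Consider two N\'eel states at angle $\theta$, for
$0<j^2\le4ab$. Let $N_A=M^{1/2}\sigma M^{1/2}$ and
$N_B=M^{1/2}(-1)^{X+Y}M^{1/2}$, where each sign acts on its own subsystem
and is zero on the other. The spins are coplanar, so $K$ only connects the
normal component with the two components in the plane. Hence
\[
Z=\tfrac12\tr\sqrt{N_A^2+N_B^2+\cos\theta\,(N_AN_B+N_BN_A)} .
\]
The anticommutator is nonzero, because $j\ne0$ and $M({\bf k})$ is
invertible almost everywhere. The trace of the square root is strictly
concave, so $Z$ is strictly concave in $\cos\theta$. A lattice translation
reverses $\cos\theta$, so $Z$ is also even. Its only minima are therefore
at $\cos\theta=\pm1$, and (\ref{sel}) gives (i).

For (ii) take $j^2=4ab$ and $j'=tj$. Then $b=a\tau^2$ and
$h'(s_r)=-4btr^2$, while $h'$ vanishes on all N\'eel states. The list of
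classical ground states and (\ref{sel}) give (ii). They also show that a
limit state contains only minimizing $s_r$.

For (iii) put $\rho=r^2$ and $f_\tau(\rho)=[Z(s_r)-4aI_+]/b$. It suffices
to prove, for small $\tau$, that
\be
f_\tau(\rho)>(1-\rho)f_\tau(0)+\rho f_\tau(1),\qquad 0<\rho<1 .
\label{chord}
\ee
Write $n=1-\tau^2\nu$ in (\ref{sr}), and regard $\nu,m,r$ as independent
variables. The functions $g_\tau(\nu,m,r)$ have three properties.

(a) They are convex, and by the Lemma they converge to
\[
g=r^2I_--4\nu I_++2\big\langle\sqrt{r^2U+m^2V}\big\rangle ,
\]
which is differentiable for $(m,r)\ne(0,0)$. The convergence is therefore
locally uniform. Subgradients of $g_\tau$ at points tending to a point of
differentiability converge to the gradient of $g$ there \cite{rock}.

(b) They are even in $m$, by a translation in $X$ combined with
${\bf e}_1\to-{\bf e}_1$. Hence $g_\tau(\nu,m,r)\ge g_\tau(\nu,0,r)$.

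(c) They are concave in $r^2$ at fixed $\nu,m$. Indeed $K=RK|_{r=1}R$ with
$R={\rm diag}(1,1,r)$ in spin space, and
$\tr|K|=\min\{\tr\Gamma:\Gamma\ge\pm K\}$. Substituting
$\Gamma=R\Gamma'R$ gives a minimum of affine functions of $r^2$.

On the states $s_r$ we have $m=\sqrt{1-\rho}$, and $\nu\to\rho/4$ together
with its derivative. So $f_\tau$ converges uniformly to the strictly
concave function $I\rho+2\langle\sqrt{\rho U+(1-\rho)V}\rangle$. In
particular $4\kappa=f_\tau(1)-f_\tau(0)\to4\kappa_0$. If (\ref{chord})
fails along a sequence $\tau\to0$, we may therefore assume that the points
of failure tend to $0$ or to $1$.

Suppose $\rho\to0$. For fixed $\rho_0>0$, property (c) gives
\[
\frac{f_\tau(\rho)-f_\tau(0)}\rho\ge
\frac{g_\tau(\nu,m,\sqrt{\rho_0})-g_\tau(\nu,m,0)}{\rho_0}
+\frac{g_\tau(\nu,m,0)-g_\tau(0,1,0)}\rho .
\]
By (a) the right side tends to
$I+2\langle\sqrt{\rho_0U+V}-\sqrt V\rangle/\rho_0-\langle\sqrt V\rangle$.
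As $\rho_0\to0$ this increases to
\[
4\kappa_0+\big\langle(\sqrt U-\sqrt V)^2/\sqrt V\big\rangle>4\kappa_0 ,
\]
where the average may be infinite. But failure of (\ref{chord}) makes the
left side at most $4\kappa$, a contradiction.

Suppose $\rho\to1$. By (b) we may set $m=0$ when bounding $f_\tau(\rho)$
from below. Then (a) gives
\[
\limsup\frac{f_\tau(1)-f_\tau(\rho)}{1-\rho}\le I+\langle\sqrt U\rangle
 =4\kappa_0-\big\langle\sqrt U-2\sqrt V\big\rangle<4\kappa_0 ,
\]
by the bounds (\ref{UV}) below. Failure of (\ref{chord}) makes the
quotient at least $4\kappa$, again a contradiction. This proves
(\ref{chord}).

It remains to bound the integrals. Write $\bar x=1-x$ and $\bar y=1-y$.
For $G=x+y$ we have $F=xy\,\chi$ with
$\chi=1+\bar x\bar y/(1-xy)\ge1$. The Cauchy--Schwarz inequality gives
\[
2U\ge(x+y)(x\bar y+\bar xy)\ge(x\sqrt{\bar y}+y\sqrt{\bar x})^2,
\]
so $\langle\sqrt U\rangle\ge\sqrt2/\pi$. For either choice of $G$,
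expanding $1/(1-xy)$ gives
\[
\langle F\rangle=\Big\langle\frac{\bar x\bar y}{1-xy}\Big\rangle
=\sum_{l\ge1}\binom{1/2}{l}^2=\frac4\pi-1 .
\]
The map $(x,y)\to(\bar x,\bar y)$ fixes $F_1+F_2$ and sends $G$ to $2-G$.
Symmetrizing and using Cauchy--Schwarz again gives
$\langle\sqrt U\rangle^2\le(4/\pi-1)(1+I_+)/2$. Finally,
\[
\pi^2\langle\sqrt V\rangle
=\int_0^1\!\!\int_0^1\sqrt{\chi(x,y)\chi(\bar x,\bar y)}\,dx\,dy
\]
lies between $1$ and $\iint\chi=\pi^2/3-2$. Thus
\be
0.450<\langle\sqrt U\rangle<0.502,\qquad
0.101<\langle\sqrt V\rangle<0.131 .
\label{UV}
\ee
With $I=0.551$ these give the stated bounds on $\kappa_0$. $\square$

\medskip
{\it - Canted phase:}
We prove Theorem 2 by applying the Proposition with $b=0$ and
$b'=\lambda a$. On classical ground states $h'=2\lambda a\beta_0^2$. Put
${\bf d}=2\beta_0/\tau+c\alpha_3$. From (\ref{tilt}) and
$\alpha_3^2\le1$ we get
\be
h'/a\tau^2\ge\tfrac12\lambda(c^2+{\bf d}^2).
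\label{pen}
\ee

Every row crosses every column, so by (\ref{rows}) all the vectors
$\sigma{\bf A}$ lie within $2\tau$ of each other. Their spatial mean
exists almost surely by the ergodic theorem. Rotate each configuration so
that this mean points along ${\bf e}_3$. The law stays translation
invariant, the fields $\nu,{\bf p}$ are bounded, and
${\bf B}\cdot{\bf e}_3=O(\tau)$. Comparing with $s_1$ in (\ref{sel}), and
using the lower bound on $g_\tau$, gives $\E\beta_0^2=O(\tau^2)$.

We use the following remark twice. Suppose a field is close in mean to a
function of $X$ alone, and also to a function of $Y$ alone. Averaging
along columns and then along rows shows that it is close in mean to its
spatial average.

Let ${\bf p}_h(Y)$ and ${\bf p}_v(X)$ be the averages of ${\bf p}$ over
the horizontal and the vertical edges of a plaquette. Their sum is the
transverse part of $-\beta_0$, which tends to zero. Their spatial averages
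are equal by the choice of ${\bf e}_3$. By the remark, both tend to zero.
Also $\beta_3=0$, $\beta_0\to0$ and $\beta_1\perp\beta_2$. Every
subsequential limit in law of the fields is therefore regular, with $m=0$
and $r_{1,2}^2=(1\pm c)/2$. For such fields $g=I+2\phi(c)$, where
\[
2\phi(c)=2\Big\langle\sqrt{\tfrac{1+c}2F_1+\tfrac{1-c}2F_2}\Big\rangle
=\Big\langle\sqrt{F_1+F_2+\sqrt{(F_1+F_2)^2-c^2(F_1-F_2)^2}}\Big\rangle .
\]
The second form follows by symmetrizing in $x\leftrightarrow y$. It shows
that $\phi$ is strictly concave in $c^2$.

Now compare with both $s_1$ and $s_{\rm pl}$ in (\ref{sel}). The Lemma and
(\ref{pen}) give, along the subsequence,
\[
\E\big[2\phi(c)+\tfrac12\lambda c^2\big]
+\tfrac12\lambda\limsup\E{\bf d}^2
\le\min\big\{2\phi(0),\,2\phi(1)+\tfrac12\lambda\big\},
\]
where the first expectation refers to the limit $\tau\to0$. By strict
concavity, the right side is the minimum of $2\phi(c)+\lambda c^2/2$ over
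$|c|\le1$. It is attained only at $c^2=1$ if
$\lambda<4[\phi(0)-\phi(1)]$, and only at $c=0$ if the inequality is
reversed. Hence $c^2$ tends to $1$ or $0$ accordingly, and
$\E{\bf d}^2\to0$.

Since $\alpha_3={\bf e}_3+O(\tau)$, it follows that
$2\beta_0/\tau+c\,{\bf e}_3\to0$ in mean. By (\ref{rows}), $\beta_1$
depends only on $X$ and $\beta_2$ only on $Y$. Because
\[
c=2\beta_1^2+\beta_0^2-1=1-2\beta_2^2-\beta_0^2 ,
\]
the remark shows that $c$ is close to its spatial average. The moment
${\bf m}_F$ is the spatial average of $\beta_0+2\alpha_0=(1-\tau)\beta_0$.
Thus $2|{\bf m}_F|/\tau-|c|\to0$ in mean.

Finally we evaluate the threshold. For $G=1$ we have
$F=\bar x\bar y/(1-xy)$, so
\[
\phi(1)=\langle\sqrt F\rangle
=\frac4{\pi^2}\int_0^1\!\!\int_0^1
 \frac{d\gamma_x\,d\gamma_y}{\sqrt{1-\gamma_x^2\gamma_y^2}}
=\frac{2\ln2}\pi .
\]
Hence $4[\phi(0)-\phi(1)]=\lambda_c$. The bound
$\phi(0)^2\le\langle F\rangle=4/\pi-1$ gives $\lambda_c<1/3$. With
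$z=\cos k_x\cos k_y$ we have $F_1+F_2\ge(1-z)/2$. All nonconstant Taylor
coefficients of $\sqrt{1-z}$ are negative, so its even part is at least
$1-z^2/8-(7/8-1/\sqrt2)z^4$. Using $\langle z^2\rangle=1/4$ and
$\langle z^4\rangle=9/64$ we find $\phi(0)>0.47256$. Since
$\phi(1)<0.44128$, this gives $\lambda_c>1/8$. $\square$

\end{document}
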